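\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\Ls}{\Lambda^{\mathrm{sm}}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\rar}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Int}{\operatorname{int}}
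\newcommand{\cut}{\operatorname{cut}}
\newcommand{\maps}{\operatorname{Maps}}
\newcommand{\reread}{\operatorname{reread}}
\newcommand{\diag}{\overline{\operatorname{diag}}}

\title[The transformation formula for the string coproduct]
{On the transformation formula for the string topology coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wahl expressed the failure of a homotopy equivalence to preserve the string
topology coproduct in terms of an explicit one-parameter family of loops. We give
a short proof of this formula, and of its extension to higher dimensional loops,
by capping a cylinder with two Thom classes and computing the boundary.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed oriented smooth $n$-manifold and $\La M$ its free loop space.
Intersecting two families of loops at their basepoints and concatenating gives the
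Chas--Sullivan product \cite{CS}
\[ \wedge\colon H_p(\La M)\otimes H_q(\La M)\rar H_{p+q-n}(\La M). \]
Cutting the loops of one family wherever they return to their basepoint gives the
coproduct of Sullivan \cite{Sul} and Goresky--Hingston \cite{GH},
\[ \vee\colon H_p(\La M)\rar H_{p+1-n}(\La M\x\La M,\ M\x\La M\cup\La M\x M). \]
Here $M$ is identified with the constant loops, and coefficients are integral.

Homotopy equivalences of degree $1$ preserve the product \cite{CKS,Cra,GS}. Naef
\cite{Nae} found that they need not preserve the coproduct, and conjectured that
the error is given by multiplication with the Dennis trace of the Whitehead torsion.
Naef--Safronov \cite{NS} proved this by comparing two lifts of the THH Euler
characteristic. Kenigsberg--Porcelli \cite{KP} obtained a formula of the same shape
with a fixed point invariant of an h-cobordism. Wahl \cite{Wahl} obtained one with
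a class that can be read off from the homotopy equivalence itself, and it is this
theorem that we reprove.

Let $f\colon M\to N$ be a homotopy equivalence. \emph{Homotopy data} for $f$
consists of a map $g\colon N\to M$, a homotopy $h_t$ from $\id_M$ to $gf$, a
homotopy $k_t$ from $\id_N$ to $fg$, and a continuous family of paths
\[ K_{m,t}\ \text{ from }\ k_tf(m)\ \text{ to }\ fh_t(m),\qquad (m,t)\in M\x I, \]
that are constant for $t=0,1$. Such data exists by Vogt's lemma \cite{Vogt}. We
write $\bar\la$ for the reverse of a path $\la$, and
$\diag(\la)=(\la,\bar\la)$.

\begin{Th}[{Wahl \cite[Theorem 1]{Wahl}}]\label{thm:formula}
Let $f\colon M\to N$ be a degree $1$ homotopy equivalence of closed oriented
$n$-manifolds, with homotopy data $(g,h,k,K)$. For $A\in H_*(\La M)$ and
$B=\La f_*(A)$,
\[ \vee_N(B)-(\La f\x\La f)_*(\vee_MA)=\diag(\T_f)\wedge B-B\wedge\diag(\T_f), \]
with the products taken in $N$. The class $\T_f\in H_1(\La N,N)$ is represented by
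the loops
\[ \la_{m,m',t}=\overline{K_{m,t}}*\mu_2*K_{m',t}*\mu_1, \]
parametrized by the $1$-manifold $\D_f$ of solutions of the equations $f(m)=f(m')$
and $h_t(m)=h_t(m')$, perturbed to be transverse. The short paths $\mu_1,\mu_2$
close the gaps left by the perturbation.
\end{Th}

The orientation of $\D_f$ and the signs of the products are fixed in
Sections~\ref{sec:class} and~\ref{sec:string}.

The proof can be pictured as follows. Think of $A$ as a manifold of loops $\ga$,
add a free point $z\in M$, and consider in $A\x I\x I\x M$ the solutions
$(\ga,s,t,z)$ of
\begin{equation}\tag{$*$}
 f(z)=f(\ga(s)),\qquad h_t(\ga(0))=h_t(z).
\end{equation}
They form a manifold with one face for each side of the square of parameters
$(s,t)$. At $t=0$, the second equation says that $z=\ga(0)$, and the first then
defines $\vee_N(B)$. At $t=1$, both equations involve $z$ only through $f(z)$. As
$f$ has degree $1$, we can eliminate $f(z)$, and we are left with the equation for
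the coproduct of $gf(A)$, which is homologous to $A$. At $s=0$ and $s=1$, the
equations are those of $\D_f$, with $m=\ga(0)$ and $m'=z$. So the four faces are
the four terms of the formula.

To turn this into a proof, we replace each equation by a Thom class, so that no
transversality is needed. The argument uses nothing about $\La M\x I$ except its
two maps $\ga(0)$ and $\ga(s)$ to $M$. Let then $(X,Y)$ be any pair of spaces, with
maps $x,y\colon X\to M$. There is an intersection product $\Int_{x,y}$ on
$H_*(X,Y)$, with values in the homology of the space of paths from $y$ to $x$. As
in \cite{Wahl}, there are two ways of treating $Y$:
\begin{itemize}
\item[(A)] we work relative to all the paths over $Y$;
\item[(B)] we assume that $x=y$ on $Y$, and work relative to the constant paths
over $Y$.
\end{itemize}
Write $f_\#$ for the map that applies $f$ to the paths, and $\bullet$ for
intersection with the basepoints of a family of loops (see
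Section~\ref{sec:int}).

\begin{Th}\label{thm:int}
Let $f$ be as in Theorem~\ref{thm:formula} and let $c\in H_q(X,Y)$. Then
\[ \Int_{fx,fy}(c)-f_\#\Int_{x,y}(c)=
\begin{cases} 0 & \text{in case \textup{(A)}},\\
(-1)^q\,\del c\bullet\T_f & \text{in case \textup{(B)}}.\end{cases} \]
\end{Th}

Case (A) is the homology form of \cite[Theorem 4.11]{NRW} and
\cite[Theorem 2]{Wahl}, and contains the invariance of the Chas--Sullivan product.
We do not assume it: both cases come from the equations $(*)$.

\subsection*{Higher dimensional loops}
For $r\ge1$, let $\La^rM=\maps(S^r,M)$ and $T^r=S^1\x S^{r-1}$. Wahl defines a
coproduct $\vee^r$ on $H_*(\La^rM)$, with values in the relative homology of
$\maps(T^r,M)$, and a product $\wedge_{\del I^r}$ built from the Browder bracket.
We recall them in Section~\ref{sec:higher}. Let
$s^{r-1}\colon\La N\to\maps(T^r,N)$ be induced by the projection $T^r\to S^1$.
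Applying Theorem~\ref{thm:int} to $\La^rM\x I^r$ gives the following.

\begin{Th}[{Wahl \cite[Theorem 3]{Wahl}}]\label{thm:higher}
For $f$ as above, $A\in H_*(\La^rM)$ and $B=\La^rf_*(A)$,
\[ \vee^r_N(B)-\maps(T^r,f)_*(\vee^r_MA)
=(-1)^{(r-1)n}\,s^{r-1}\T_f\wedge_{\del I^r}B. \]
\end{Th}

\subsection*{Relation to earlier work}
The class $\T_f$ and the use of the homotopy data are due to Wahl. Treating the
coproduct as a relative intersection product follows \cite{NRW,NS,Wahl}, and the
model with Thom classes and geodesics is that of Hingston--Wahl \cite{HW}.
Intersection invariants in path spaces go back to Hatcher--Quinn \cite{HQ}; for
coincidences see \cite{Kos,Tsu}. Adding a variable and then eliminating it in two
ways is familiar from the proof that the fixed point index is commutative
\cite{Dold}. Our square of parameters should also be compared with \cite{KP},
where the second parameter comes from a deformation retraction of an h-cobordism.

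What we add is the system $(*)$. It replaces the embedding of $M$ in $N\x D^k$,
the comparison of tubular neighborhoods, and the homotopies of mapping spaces that
are constructed and then commuted with the products in \cite{Wahl}. Our proofs use
only standard facts about singular homology, fibrations and transversality. Like
\cite{Wahl}, we do not identify $\T_f$ with the classes of \cite{NS,KP}.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:cap} explains how a Thom class eliminates a variable, and
Section~\ref{sec:int} defines the intersection products. Section~\ref{sec:inv}
constructs $\T_f$ and proves Theorem~\ref{thm:int}. Theorems~\ref{thm:formula}
and~\ref{thm:higher} are deduced in Section~\ref{sec:final}.

\tableofcontents

\section{Capping with the Thom class of the diagonal}\label{sec:cap}

We use the sign conventions of \cite[Section 5.6]{Spa}, in which a cap product
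evaluates the cochain on the back face of a simplex.

A \emph{supported class} on a space $X$ is a class $u\in H^d(X,X\setminus Z)$, with
$Z$ closed, together with an open set $V\supset Z$, its \emph{neighborhood}.
Pull-backs and cup products of supported classes are supported, by taking
preimages and intersections of the sets $Z$ and $V$. For any $Y\subset X$ there is
a map
\[ u\cap\colon H_*(X,Y)\rar H_{*-d}(V,V\cap Y). \]
Indeed, $H_*(X,Y)$ can be computed with chains each of whose simplices lies in $V$
or in $X\setminus Z$, and capping with a cocycle for $u$ kills the simplices of the
second kind. The map is unchanged if $Z$ is enlarged inside $V$. The usual natural
chain-level formulas, applied to small simplices, give the following identities in
the homology of the neighborhoods:
\begin{gather}
\phi_*(\phi^*u\cap c)=u\cap\phi_*c,\qquad (u\cup v)\cap c=u\cap(v\cap c),
\label{eq:nat}\\
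(1\x u)\cap(b\x c)=b\x(u\cap c),\qquad
(u\x1)\cap(c\x b)=(-1)^{d|b|}(u\cap c)\x b. \label{eq:cross}
\end{gather}
Here $\phi$ is a map of pairs and $b$ is an absolute class.

Choose Riemannian metrics on $M$ and $N$, a number $\rho>0$ below both injectivity
radii, and $0<\eps<\rho/2$. The rest of this section and the next apply to either
manifold. Write $m\sim m'$ if the two points are at distance less than $\eps$, and
then let $[m,m']$ be the minimal geodesic from $m$ to $m'$.

Let $\tau_M\in H^n(M\x M,M\x M\setminus\Delta_M)$ be the Thom class of the diagonal,
with neighborhood $\{m\sim m'\}$. We normalize it to take the value $1$ on
$\{m\}\x[M]$ for every $m$. For maps $x,y\colon X\to M$, set
$\tau_M(x,y)=(x,y)^*\tau_M$. Exchanging the factors of $M\x M$ acts by $-\id$ on
the normal bundle of the diagonal, so
\begin{equation}\label{eq:swap}
\tau_M(y,x)=(-1)^n\tau_M(x,y).
\end{equation}

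The next lemma says that imposing the equation $z=x$ on a free variable $z$
amounts to substituting $x$ for $z$.

\begin{lem}\label{lem:subst}
Let $x\colon X\to M$ be a map with graph $\Gamma\colon X\to X\x M$, and let
$z\colon X\x M\to M$ be the projection. For any $c\in H_*(X,Y)$ and any supported
class $v$ on $X\x M$,
\[ \big(v\cup\tau_M(x,z)\big)\cap(c\x[M])=\Gamma_*(\Gamma^*v\cap c). \]
\end{lem}

\begin{proof}
By \eqref{eq:nat}, it is enough to show that
$\tau_M(x,z)\cap(c\x[M])=\Gamma_*c$ in the relative homology of $\{x\sim z\}$.
Sliding $z$ along $[z,x]$ deforms this space onto the graph, fiberwise over $X$. So
we may check the equality after applying the projection $\pi$ to $X$. The slant
product formula \cite[Section 6.1]{Spa} gives
\[ \pi_*\big(\tau_M(x,z)\cap(c\x[M])\big)=\big(\tau_M(x,z)/[M]\big)\cap c. \]
The value of $\tau_M(x,z)/[M]\in H^0(X)$ at a point $\xi$ is the value of $\tau_M$
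on $\{x(\xi)\}\x[M]$, which is $1$.
\end{proof}

\section{Intersection products lifted to path spaces}\label{sec:int}

For maps $x,y\colon X\to M$, consider the fibration over $X$
\[ P(x,y)=\{(\xi,\om)\in X\x\maps(I,M)\mid \om(0)=y(\xi),\ \om(1)=x(\xi)\}. \]
Given $Y\subset X$, let $\PP(x,y)$ denote the pair $(P(x,y),P(x,y)|_Y)$ in case
(A). In case (B), where $x=y$ on $Y$, let it denote the pair $(P(x,y),Y)$, with $Y$
included as the constant paths.

\begin{Def}
The \emph{intersection product}
$\Int_{x,y}\colon H_*(X,Y)\to H_{*-n}(\PP(x,y))$ is the cap product with
$\tau_M(x,y)$, followed by the map $\xi\mapsto(\xi,[y(\xi),x(\xi)])$.
\end{Def}

By \eqref{eq:nat}, it is natural in maps $\phi\colon(X',Y')\to(X,Y)$:
\[ \phi_*\Int_{x\phi,y\phi}=\Int_{x,y}\phi_*. \]
If $X'\to X$ and $Y'\to Y$ are homotopy equivalences, then both maps called
$\phi_*$ here are isomorphisms, because $P(x,y)\to X$ is a fibration. Composing the
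paths with a map $f\colon M\to N$ induces
$f_\#\colon H_*(\PP(x,y))\to H_*(\PP(fx,fy))$. We use the same notation for a family
of maps $M\to N$ parametrized by $X$.

If $(x,y)$ or $y$ is a fibration, then the inclusion of $\{x=y\}$ in $P(x,y)$ as the
constant paths is a homotopy equivalence. For pairs of fibrations over $M\x M$, we
thus recover the intersection products of \cite{NRW,Wahl}. We will also need the
following instance. Let $a\colon Y\to M$ be a map, and let $\ev\colon\La M\to M$ be
the evaluation at the basepoint. Form $\PP(a,\ev)$ over $(Y\x\La M,Y\x M)$, as in
case (A). As $\ev$ is a fibration both on $\La M$ and on $M$, the constant paths
give a homology isomorphism
\[ \iota\colon(Y\x_M\La M,\ Y)\rar\PP(a,\ev). \]

\begin{Def}\label{def:bullet}
For $b\in H_*(Y)$ and $T\in H_*(\La M,M)$, define
$b\bullet T\in H_*(Y\x_M\La M,Y)$ by $\iota_*(b\bullet T)=\Int_{a,\ev}(b\x T)$.
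\end{Def}

This is natural in $(Y,a)$. For $Y=\La M$ and $a=\ev$, it is the Chas--Sullivan
product before concatenation. In case (B), with $a=x|_Y$, we have
$Y\x_M\La M=P(x,y)|_Y$, so $b\bullet T$ gives a class in $H_*(\PP(x,y))$. This is
how $\del c\bullet\T_f$ is to be read in Theorem~\ref{thm:int}, with $a=fx|_Y$.

Finally, call a loop \emph{small} if it stays at distance less than $\rho$ from its
basepoint. The space $\Ls M$ of small loops deformation retracts to $M$ along
geodesics, without moving the basepoints. We can therefore replace constant loops
by small loops in all the above pairs without changing their homology, and we do so
when convenient.

\section{Intersection products along a homotopy equivalence}\label{sec:inv}

Fix $f$ and $(g,h,k,K)$ as in Theorem~\ref{thm:formula}. Take $\eps$ so small that
$f$ and $fg$ send points at distance less than $\eps$ to points at distance less
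than $\rho/2$.

\subsection{The obstruction class}\label{sec:class}

The equations $(*)$ correspond to the following supported class of degree $2n$ on
$M^3\x I$:
\[ u(x,y,z,t)=\tau_N(fz,fy)\cup\tau_M(h_tx,h_tz). \]
On its neighborhood $\{fz\sim fy,\ h_tx\sim h_tz\}$, define the path
$\om(x,y,z,t)$ in $N$ as the concatenation
\[ fh_ty\xrightarrow{\ \overline{K_{y,t}}\ }k_tfy
\xrightarrow{\ k_t[fy,fz]\ }k_tfz
\xrightarrow{\ K_{z,t}\ }fh_tz
\xrightarrow{\ f[h_tz,h_tx]\ }fh_tx. \]
For $t=0,1$, the first and third pieces are constant, so $\om$ stays at distance
less than $\rho$ from its starting point.

Setting $x=y$ gives loops $\la_{m,m',t}=\om(m,m,m',t)$. These are the loops of
Theorem~\ref{thm:formula}, with $\mu_2$ and $\mu_1$ the second and fourth pieces.
They are defined on
\[ W=\{(m,t,m')\in M\x I\x M\mid fm\sim fm',\ h_tm\sim h_tm'\}, \]
and they are small on the subspace $\del W$ where $t\in\del I$.

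\begin{Def}
Let $D=u(m,m,m',t)\cap([M]\x I\x[M])\in H_1(W,\del W)$, and set
\[ \T_f=\la_*D\in H_1(\La N,\Ls N)\cong H_1(\La N,N). \]
\end{Def}

To compare this with the description in Theorem~\ref{thm:formula}, consider
\[ F\colon M\x I\x M\rar N^2\x M^2,\qquad F(m,t,m')=(fm',fm,h_tm,h_tm'). \]
Let $\tilde F$ be any smooth map at distance less than $\eps/2$ from $F$ in each
coordinate, such that $\tilde F$ and its restriction to the boundary are transverse
to $\Delta_N\x\Delta_M$. Set $\D_f=\tilde F^{-1}(\Delta_N\x\Delta_M)$. (In
\cite{Wahl}, the first and last coordinates are the ones perturbed.)

\begin{lem}\label{lem:Df}
The compact $1$-manifold $\D_f$ lies in $W$. With the orientation induced by
$\tilde F^*(\tau_N\x\tau_M)$, it represents $D$. Hence the loops $\la_{m,m',t}$
parametrized by $\D_f$ represent $\T_f$.
\end{lem}

\begin{proof}
Let $Z$ be the set of points that meet $\Delta_N\x\Delta_M$ during the geodesic
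homotopy from $F$ to $\tilde F$. It is compact and contained in $W$. Relative to
its complement,
\[ u(m,m,m',t)=F^*(\tau_N\x\tau_M)=\tilde F^*(\tau_N\x\tau_M). \]
By transversality, this is a Thom class for the normal bundle of $\D_f$. Its cap
product with the fundamental class is therefore the fundamental class of $\D_f$
\cite[Section VI.11]{Bre}.
\end{proof}

\subsection{Interpolating between the two intersection products}

Let $(X,Y)$ be a pair with maps $x,y\colon X\to M$ and $t\colon X\to I$. In case
(B), assume that $x=y$ and $t\in\del I$ on $Y$. With $z$ the coordinate of the last
factor of $X\x M$, define
\begin{gather*}
\Phi\colon H_*(X,Y)\rar H_{*-n}(\PP(fh_tx,fh_ty)),\\
\Phi(c)=\Omega_*\big(u(x,y,z,t)\cap(c\x[M])\big),
\end{gather*}
where $\Omega(\xi,z)=\big(\xi,\om(x(\xi),y(\xi),z,t(\xi))\big)$. This makes sense
in case (B) because $\Omega$ produces small loops over $Y$. By \eqref{eq:nat},
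$\Phi$ is natural in the pair $(X,Y)$ with its three maps.

\begin{lem}\label{lem:ends}
In both cases \textup{(A)} and \textup{(B)}, we have $\Phi=\Int_{fx,fy}$ if
$t\equiv0$, and $\Phi=f_\#\Int_{gfx,gfy}$ if $t\equiv1$.
\end{lem}

\begin{proof}
If $t\equiv0$, then $u=\tau_N(fz,fy)\cup\tau_M(x,z)$. Lemma~\ref{lem:subst}
substitutes $x$ for $z$. This leaves the class $\tau_N(fx,fy)\cap c$, equipped with
the paths $\om(x,y,x,0)$. These are the geodesics $[fy,fx]$ with constant paths
inserted, and a homotopy of the parametrization removes the constant paths.

If $t\equiv1$, put $w=fz$. Then
\begin{align*}
u&=\tau_N(w,fy)\cup\tau_M(gfx,gw)=\tau_M(gfx,gw)\cup\tau_N(fy,w),\\
\om&=\mathrm{const}*fg[fy,w]*\mathrm{const}*f[gw,gfx],
\end{align*}
where the sign from commuting the cup product cancels the sign in \eqref{eq:swap}.
These expressions make sense for a free variable $w\in N$, and in case (B) they
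still give small loops over $Y$. So $u$, its neighborhood and $\Omega$ are all
pulled back along $\id\x f\colon X\x M\to X\x N$. As $f$ has degree $1$, this map
takes $c\x[M]$ to $c\x[N]$, and by \eqref{eq:nat} we can compute $\Phi(c)$ from
$c\x[N]$. Now Lemma~\ref{lem:subst}, applied to $N$, substitutes $fy$ for $w$. This
leaves the class $\tau_M(gfx,gfy)\cap c$, equipped with the paths $f[gfy,gfx]$,
again with constant paths inserted.
\end{proof}

Now let $(X,Y)$, $x,y$ and $c\in H_q(X,Y)$ be as in Theorem~\ref{thm:int}. We apply
$\Phi$ to the cylinder $(X\x I,Y\x\del I)$, with $t$ the coordinate of $I$. We regard
its values as classes in the larger pair $\PP(fh_tx,fh_ty)$ formed over
$(X\x I,Y\x I)$. Let $i_0,i_1$ be the inclusions of the two ends. Recall from
Section~\ref{sec:int} that
\[ i_{0*}\colon H_*(\PP(fx,fy))\rar H_*(\PP(fh_tx,fh_ty)) \]
is an isomorphism.

\begin{prop}\label{prop:cyl}
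In both cases \textup{(A)} and \textup{(B)},
\[ i_{0*}\big(\Int_{fx,fy}(c)-f_\#\Int_{x,y}(c)\big)=(-1)^q\,\Phi(\del c\x I). \]
\end{prop}

\begin{proof}
The formula for the boundary of $c\x I$ gives
\[ i_{0*}c-i_{1*}c=(-1)^q\,\del c\x I\quad\text{in } H_q(X\x I,Y\x\del I). \]
Apply $\Phi$. By Lemma~\ref{lem:ends} and naturality,
$\Phi(i_{0*}c)=i_{0*}\Int_{fx,fy}(c)$, and
\begin{align*}
\Phi(i_{1*}c)=i_{1*}f_\#\Int_{gfx,gfy}(c)
&=f_\#\Int_{h_tx,h_ty}(i_{1*}c)\\
&=f_\#\Int_{h_tx,h_ty}(i_{0*}c)=i_{0*}f_\#\Int_{x,y}(c).
\end{align*}
For the third equality, note that in both cases $\Int_{h_tx,h_ty}$ is defined on
$H_*(X\x I,Y\x I)$, where $i_{0*}c=i_{1*}c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:int} in case (A)}

The class $\Phi(\del c\x I)$ is carried by paths over $Y\x I$, so it vanishes in
case (A). The result follows from Proposition~\ref{prop:cyl}.\qed

\medskip

We record a formal consequence. In case (A), for any map $\sigma\colon X\to I$,
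\begin{equation}\label{eq:family}
\Int_{fh_\sigma x,fh_\sigma y}=(fh_\sigma)_\#\Int_{x,y}.
\end{equation}
Indeed, let $E_\sigma$ be the difference of the two sides, and let $E$ be the same
difference for the pair $(X\x I,Y\x I)$ and its coordinate $t$. Naturality for the
graph $i_\sigma\colon X\to X\x I$ gives $E\,i_{\sigma*}=i_{\sigma*}E_\sigma$, and
both maps $i_{\sigma*}$ are isomorphisms. We have just shown that $E_0=0$. Hence
$E=0$, and so $E_\sigma=0$.

\subsection{Proof of Theorem~\ref{thm:int} in case (B)}

Put $b=\del c\in H_{q-1}(Y)$, and define $a\colon Y\x I\to N$ by
$a(\xi,t)=fh_tx(\xi)$. By Proposition~\ref{prop:cyl} and the naturality of $\Phi$
and $\bullet$, it is enough to show that
\begin{equation}\label{eq:side}
\Phi(b\x I)=(i_{0*}b)\bullet\T_f\quad\text{in }
H_*\big((Y\x I)\x_N\La N,\ Y\x I\big).
\end{equation}
As $x=y$ on $Y$, the left hand side is $\Omega_*S$, where
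\[ S=u(x,x,m',t)\cap(b\x I\x[M]),\qquad
\Omega(\xi,t,m')=\big((\xi,t),\la_{x(\xi),m',t}\big). \]

We first express $S$ as an intersection of $b$ with $D$ in $M$. On $Y\x W$ we have
\begin{equation}\label{eq:S}
\begin{aligned}
\tau_M(x,m)\cap(b\x D)
&=\big(u(m,m,m',t)\cup\tau_M(x,m)\big)\cap(b\x[M]\x I\x[M])\\
&=\Gamma_*S,
\end{aligned}
\end{equation}
where $\Gamma(\xi,t,m')=(\xi,x(\xi),t,m')$. The first equality holds by
\eqref{eq:nat} and \eqref{eq:cross}, as $u$ has even degree. The second is
Lemma~\ref{lem:subst} for the variable $m$; moving its factor $[M]$ to the last
position costs the sign $(-1)^{n(n+1)}=1$.

Next we transfer this intersection to $N$, using case (A). Consider the map
\begin{gather*}
G\colon(Y\x W,\ Y\x\del W)\rar(Y\x I\x\La N,\ Y\x I\x\Ls N),\\
G(\xi,m,t,m')=\big((\xi,t),\la_{m,m',t}\big).
\end{gather*}
It satisfies $aG=fh_tx$, $\ev\,G=fh_tm$ and $G\Gamma=\Omega$. Contracting the
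factor $I$ of the target shows that $G_*(b\x D)=i_{0*}b\x\T_f$. Therefore
\begin{align*}
\iota_*\big((i_{0*}b)\bullet\T_f\big)
&=\Int_{a,\ev}G_*(b\x D) &&\text{by Definition~\ref{def:bullet},}\\
&=G_*\Int_{fh_tx,fh_tm}(b\x D) &&\text{by naturality,}\\
&=G_*(fh_t)_\#\Int_{x,m}(b\x D) &&\text{by \eqref{eq:family},}\\
&=\iota_*\Omega_*S &&\text{by \eqref{eq:S}.}
\end{align*}
In the last step we used that $x=m$ on the image of $\Gamma$, so that the geodesics
added by $\Int_{x,m}$ are constant there. Since $\iota_*$ is an isomorphism, this
proves \eqref{eq:side}.\qed

\section{The coproducts and the proof of Theorems~\ref{thm:formula}
and~\ref{thm:higher}}\label{sec:final}

\subsection{The string coproduct}\label{sec:string}

Take $(X,Y)=(\La M\x I,\La M\x\del I)$, with $x(\ga,s)=\ga(0)$ and
$y(\ga,s)=\ga(s)$. We are in case (B). Define
\begin{gather*}
\cut\colon\PP(x,y)\rar(\La M\x\La M,\ M\x\La M\cup\La M\x M),\\
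\cut(\ga,s,\om)=\big(\ga|_{[0,s]}*\om,\ \bar\om*\ga|_{[s,1]}\big).
\end{gather*}
The coproduct of \cite[Section 1]{HW}, which is the one used in \cite{Wahl}, caps
$A\x I$ with $\tau_M(x,y)$ and closes up the two parts of each loop with a geodesic.
In other words,
\[ \vee_MA=\cut_*\Int_{x,y}(A\x I). \]
The classes $\diag(\T_f)\wedge B$ and $B\wedge\diag(\T_f)$ are the Chas--Sullivan
products of $B$ with the adjacent factor of $\diag(\T_f)$. That is, they are the
respective images of $B\bullet\T_f\in H_*(\La N\x_N\La N,\La N)$ under
\begin{equation}\label{eq:wedge}
(\beta,\la)\longmapsto(\la,\ \bar\la*\beta)\qquad\text{and}\qquad
(\beta,\la)\longmapsto(\beta*\la,\ \bar\la).
\end{equation}

\begin{rem}[Signs]
The formula of \cite{Wahl} displays no sign for moving $\T_f$ past $B$.
Accordingly, we have oriented both products by the same intersection
$B\bullet\T_f$. If $B$ has degree $p$ and the first product is oriented by
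$\T_f\x B$ instead, then by \eqref{eq:swap} that term acquires the sign
$(-1)^{p+n}$; compare the degree-dependent signs in \cite{NS,KP}. Each of the four
terms caps a class of degree $p+1$ with a Thom class. So, once $\D_f$ is oriented,
other conventions for this cap product change all four by the same sign.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $A$ have degree $p$, and apply Theorem~\ref{thm:int} to $c=A\x I$. As
$(-1)^{p+1}\del c=A\x\{0\}-A\x\{1\}$, we get
\[ \Int_{fx,fy}(A\x I)-f_\#\Int_{x,y}(A\x I)
=(A\x\{0\})\bullet\T_f-(A\x\{1\})\bullet\T_f. \]
Push this forward along $(\ga,s,\om)\mapsto\cut(f\ga,s,\om)$. By naturality, the
left hand side becomes $\vee_N(B)-(\La f\x\La f)_*(\vee_MA)$. The two terms on the
right become the images of $B\bullet\T_f$ under
$(\beta,\la)\mapsto\cut(\beta,0,\la)$ and $(\beta,\la)\mapsto\cut(\beta,1,\la)$. Up
to reparametrization, these are the two maps \eqref{eq:wedge}. This proves the
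formula, and Lemma~\ref{lem:Df} gives the description of $\T_f$.
\end{proof}

\subsection{Higher coproducts}\label{sec:higher}

We write out the definitions of \cite[Section 5]{Wahl} in our notation. View
$\La^rM$ as the space of maps $\ga\colon I^r\to M$ that are constant on $\del I^r$.
For $\bv\in\del I^r$, let $\ga_\bv$ be the restriction of $\ga$ to the ray from
$\bv$ to the center of the cube. View a map on $T^r=S^1\x\del I^r$ as a family of
loops indexed by $\bv$. Let $\R\subset\maps(T^r,M)$ consist of the families that,
on one of the hemispheres $\{v_j\le\frac12\}$ or $\{v_j\ge\frac12\}$, equal the
constant loop at the image of the basepoint of $T^r$. For $\bs\in I^r$, let
$\theta_\bs\colon I^r\to I^r$ be the product of the piecewise linear maps that take
$0,\frac12,1$ to $0,s_j,1$.

Take $(X,Y)=(\La^rM\x I^r,\La^rM\x\del I^r)$, with $x(\ga,\bs)=\ga(\mathbf 0)$ and
$y(\ga,\bs)=\ga(\bs)$. Then
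\begin{gather*}
\vee^r_MA=\reread_*\Int_{x,y}(A\x I^r)\in H_*(\maps(T^r,M),\R),\\
\reread(\ga,\bs,\om)=\big((\ga\theta_\bs)_\bv*\om\big)_{\bv\in\del I^r}.
\end{gather*}
On constant paths $\om$, this is the reread map of \cite{Wahl}, up to
reparametrization. Appending the geodesic $\om$ performs the retraction onto
$\{x=y\}$ used there.

The bracket is defined by letting the little cube
\[ C_\bs=\prod_{j=1}^r\big[\tfrac34(1-s_j),\ \tfrac34(1-s_j)+\tfrac14\big],
\qquad\bs\in\del I^r, \]
travel around the central cube $[\frac14,\frac34]^r$. For
$(\beta,\la)\in\La^rN\x_N\La N$, consider the map $I^r\to N$ that is $\beta$ on
$C_\bs$, runs through $\la$ along each inward ray of the central cube, and is
constant elsewhere. Restricting it to the rays of $I^r$ gives a map
$[\la,\beta]_\bs\colon T^r\to N$, namely $s^{r-1}\la$ with $\beta$ inserted. The
class $s^{r-1}\T_f\wedge_{\del I^r}B$ is the image of $(B\bullet\T_f)\x e$ under
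$(\beta,\la,\bs)\mapsto[\la,\beta]_\bs$. Here we orient the sphere of parameters by
$e=-\del[I^r]$, so that for $r=1$ we have $e=\{0\}-\{1\}$ and recover the right
hand side of Theorem~\ref{thm:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Apply Theorem~\ref{thm:int} to $c=A\x I^r$, for which
$(-1)^q\del c=(-1)^{r-1}A\x e$. Push forward along
$(\ga,\bs,\om)\mapsto\reread(f\ga,\bs,\om)$. As before, the difference of the
coproducts is the image under $\reread$ of
\[ (-1)^{r-1}(B\x e)\bullet\T_f=(-1)^{(r-1)n}(B\bullet\T_f)\x e, \]
where we moved $e$ past $\T_f$ and used \eqref{eq:cross}.

It remains to deform $\reread(\beta,\bs,\la)$ to $[\la,\beta]_\bs$ for
$\bs\in\del I^r$, staying in $\R$ when $\la$ is constant. Let
$\kappa_\bs\colon I^r\to I^r$ be the nearest point retraction onto $C_\bs$, followed
by the rescaling $C_\bs\cong I^r$. Both $\theta_\bs$ and $\kappa_\bs$ preserve every
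face of $I^r$. When $s_j\in\{0,1\}$, both also collapse the half cube adjacent to
the face $\{v_j=s_j\}$ into that face. The linear homotopy from $\theta_\bs$ to
$\kappa_\bs$ has the same two properties. It therefore gives a homotopy of the
required kind from $\reread(\beta,\bs,\la)$ to
$((\beta\kappa_\bs)_\bv*\la)_\bv$. The latter is a reparametrization of
$[\la,\beta]_\bs$, because $\beta\kappa_\bs$ is constant on the central cube.
\end{proof}

\end{document}
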